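\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[CRITICAL VALUES AND LOWER TERMS]{CRITICAL VALUES BOUND THE LOWER TERMS OF A POLYNOMIAL IN ANY NUMBER OF VARIABLES}
\author{Claude}
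\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S30, 14D07; Secondary 32A27, 32F45.}

\begin{document}

\begin{abstract}
We bound the lower terms and the critical points of a polynomial on $\C^n$ by the diameter of its set of critical values, when the leading part is a weighted homogeneous isolated singularity. The radius we obtain is polynomial in the degree and in a condition number of the leading part.
\end{abstract}

\maketitle

Let $f=h+(\text{terms of lower weighted degree})$ be a polynomial on $\C^n$, where $h$ is weighted homogeneous of degree $d$ with an isolated critical point at $0$. Put
$$
\delta(f)=\max\{|c-c'|\;:\;c,c'\text{ are critical values of }f\}.
$$
If $\delta(f)=0$, then $f$ has a single critical point by the non-splitting theorem (see \cite{Le}). It is therefore a member of a $\mu$-constant deformation of $h$. By a theorem of Varchenko \cite{V}, its lower terms can then be removed, up to a constant, by a change of variables. By scaling and compactness, the lower terms of any $f$ are bounded, in suitable coordinates, in terms of $h$ and $\delta(f)$. This argument says nothing about the size of the bound.

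Novikov and Yakovenko \cite{NY} met the question of its size in their work on Abelian integrals. They gave an explicit bound in one variable, asked for one in two variables, and showed that it has to depend on $h$. Glutsyuk \cite{G} gave such a bound for $n=2$ and homogeneous $h$, and it was used in \cite{GI} to count zeros of Abelian integrals. For normalized $f$ he confines the topology of the level curves to a bidisc of radius
$$
(c')^{-14(d-1)^3}(d-1)^{65(d-1)^3},
$$
where $c'$ measures the separation of the zero lines of $h$. His proof follows the branch points of a projection of the level curves, and is special to the plane. We know of no explicit estimate for $n\geq3$.

Here we solve the problem in every dimension and for all weights. We show that the lower terms of $f$, its critical points and the topology of its fibres are all controlled by the radius
$$
C\,\kappa^{6n+6}\,\delta(f)^{1/d}.
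$$
The constant $C$ depends only on the weights, and $\kappa$ is a condition number of $h$, of order $d$ for the Fermat polynomial. The power of $\delta(f)$ is exact, and some positive power of $\kappa$ is necessary.

The proof does not use vanishing cycles. If the critical values are close together, then a family of weighted projective hypersurfaces attached to $f$ stays smooth over a large disc. By the Schwarz lemma for period maps \cite{GS}, its Hodge structure moves slowly. We show that the lower terms force it to move at a definite speed. For this we make quantitative the description of the period map by residues, due to Carlson and Griffiths \cite{CG}, and we use the Ohsawa--Takegoshi theorem \cite{D} to do the same for Grothendieck's local duality. In the last section the same tools give two-sided estimates for the Kobayashi metric of the complement of the discriminant.

\begin{notation}
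We write $\nabla F=(\p_1F,\p_2F,\dots)$ for the holomorphic gradient, $\nabla^2F$ for the Hessian matrix, $\hess F$ for its determinant and $J(F)$ for the Jacobian ideal. Vectors and matrices carry the Euclidean norm of their entries. The sum of a system of weights $w$ is denoted by $|w|$.

The relation $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $n$ and on the weights $w_1,\dots,w_n$. In particular $C$ does not depend on $d$, $h$ or $f$.
\end{notation}

\bigskip
\section{Weighted polynomials and residues}
\bigskip

Fix positive integers $w_1,\dots,w_n$ and an integer $d>\max_i w_i$. Put
$$
\lambda\cdot x=(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n),\qquad
d_0=\min_i(d-w_i)\geq \frac{d}{1+\max_i w_i}.
$$
Let $\cP_k$ be the space of polynomials with $p(\lambda\cdot x)=\lambda^kp(x)$. Let $h\in\cP_d$ have an isolated critical point at $0$, and put
$$
K=\{x\in\C^n\;:\;|\nabla h(x)|\leq1\}.
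$$
This is a compact neighborhood of $0$, and $\lambda\cdot K\subset K$ for $|\lambda|\leq1$.

\begin{defn}
We call $h$ \emph{normalized} if $K$ lies in the closed unit polydisc. Its \emph{condition number} is then
$$
\kappa=\kappa(h)=\max\Big\{d,\ \max_K|\nabla^2h|\Big\}.
$$
\end{defn}

Any $h$ becomes normalized after multiplication by a large constant, and we assume throughout that it is. We write $\|p\|=\max_K|p|$, and $\|p\|_2$ for the norm in $L^2(K)$. For $p\in\cP_k$ we put
$$
\dist(p,J(h))=\min\{\|p-p'\|\;:\;p'\in J(h)\cap\cP_k\}.
$$

\begin{lem}\label{markov}
If $p\in\cP_k$ and $k\leq nd$, then
$$
\|\nabla p\|\lesssim\kappa\|p\|,\qquad
\|\nabla^2p\|\lesssim\kappa^2\|p\|,\qquad
\|p\|\lesssim\kappa^n\|p\|_2 .
$$
Moreover $\kappa^{-1}\lesssim\|h\|\lesssim d^{-1}$.
\end{lem}

\begin{proof}
Let $\lambda=2^{1/d_0}$, so that $\lambda^d\lesssim1$. We have $|\nabla h|\geq2$ on the boundary of $\lambda\cdot K$, and $|\nabla^2h|\leq\lambda^d\kappa$ on $\lambda\cdot K$. Hence a segment starting in $K$ cannot reach that boundary before its length is $(\lambda^d\kappa)^{-1}$. So $\lambda\cdot K$ contains the ball of this radius around each point of $K$.

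The maximum of $|p|$ on $\lambda\cdot K$ is $\lambda^k\|p\|\lesssim\|p\|$, and the $L^2$ norm of $p$ there is $\lambda^{k+|w|}\|p\|_2\lesssim\|p\|_2$. The first three inequalities now follow from Cauchy's estimates and the mean value inequality. The bounds for $\|h\|$ follow from $\|\nabla h\|=1$ and Euler's identity.
\end{proof}

We shall use the following facts on residues; see \cite[Chapter 5]{GH}. Let $F$ be a weighted homogeneous polynomial in $N$ variables with an isolated critical point at $0$. The map $\nabla F$ is finite, and its degree is the Milnor number $\mu(F)$. If $\varphi$ is holomorphic on $\{|\nabla F|<r\}$, the function
\begin{equation}\label{trace}
\xi\longmapsto\sum_{\nabla F(x)=\xi}\frac{\varphi(x)}{\hess F(x)}
\end{equation}
extends holomorphically from the regular values to the ball $|\xi|<r$, and depends holomorphically on parameters. Its value at $0$ is the residue $\Res_F(\varphi)$. The residue vanishes on $J(F)$, and on weighted homogeneous polynomials whose degree differs from that of $\hess F$. It is multiplicative for sums of polynomials in separate variables.

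Average \eqref{trace} over the ball $\mathbb B=\{|\xi|<1/2\}$, change variables and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{resupper}
|\Res_F(\varphi)|^2\leq\frac{\mu(F)}{\vol\mathbb B}\int_{|\nabla F|<1/2}|\varphi|^2 .
\end{equation}

Local duality says that the pairing $\Res_h(pq)$ is non-degenerate modulo $J(h)$. The next proposition is a quantitative form of it. Let $\sigma=nd-2|w|$ be the degree of $\hess h$.

\begin{prop}\label{duality}
Let $k\leq d$ and $p\in\cP_k\setminus J(h)$. There is $q\in\cP_{\sigma-k}$ with $\|q\|=1$ and
$$
|\Res_h(pq)|\gtrsim\kappa^{-2n}\dist(p,J(h)).
$$
\end{prop}

\begin{proof}
We use the Ohsawa--Takegoshi--Manivel theorem in the following form, which is the case of trivial bundles of the main theorem of \cite{D}. Let $W$ be a pseudoconvex domain in a complex Euclidean space. Let $s\colon W\to\C^r$ be holomorphic, with $|s|\leq e^{-1}$, and suppose that $Y=\{s=0,\ \Lambda^rds\neq0\}$ is dense in $\{s=0\}$. Then every holomorphic function $\varphi$ on $Y$ for which the right side below is finite has a holomorphic extension $\Phi$ to $W$ with
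$$
\int_W\frac{|\Phi|^2}{|s|^{2r}\log^2|s|}\leq C_r\int_Y\frac{|\varphi|^2}{|\Lambda^rds|^2},
$$
where $C_r$ depends only on $r$.

Take $U=\{|\nabla h|<1\}$, $W=U\times U$ and
$$
s(x,x')=\frac{\nabla h(x)-\nabla h(x')}{2e}.
$$
Each component of $\{s=0\}$ has dimension at least $n$ and is mapped finitely to the unit ball by $\nabla h(x)$. Hence the points lying over regular values of $\nabla h$ are dense in $\{s=0\}$, and they belong to $Y$.

The manifold $Y$ has dimension $n$, so the diagonal meets it in an open and closed subset. Let $\varphi$ be equal to $\hess h$ on this subset and to $0$ on the rest of $Y$. On the diagonal, $|\Lambda^nds|$ is a constant multiple of $|\hess h|$. So the integral over $Y$ is $\lesssim\vol U\lesssim1$. As $|s|^{2n}\log^2|s|\leq1$, we obtain an extension $\Phi$ with $\|\Phi\|_{L^2(W)}\lesssim1$.

By \eqref{trace}, the formula
$$
r(x,\xi)=\sum_{\nabla h(x')=\xi}\frac{p(x')\,\Phi(x,x')}{\hess h(x')}
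$$
defines a holomorphic function of $x\in U$ and $|\xi|<1$. If $\xi=\nabla h(x)$ is a regular value, only the term $x'=x$ survives. Thus $r(x,\nabla h(x))=p(x)$ on $U$, and the germ of $p-r(\cdot,0)$ at $0$ lies in the Jacobian ideal. Let $r_k\in\cP_k$ be the component of degree $k$ of the Taylor series of $r(\cdot,0)$. Then $p-r_k\in J(h)$.

Taking a weighted homogeneous component is an average over the circle action, so it does not increase the norm in $L^2(U)$. Let $M$ be the maximum of $|\Res_h(pq)|$ over all $q\in\cP_{\sigma-k}$ with $\|q\|\leq1$. We have $r(x,0)=\Res_h(p\,\Phi(x,\cdot))$, and only the component of degree $\sigma-k$ of $\Phi(x,\cdot)$ contributes. So Lemma \ref{markov} gives $|r(x,0)|\lesssim\kappa^nM\|\Phi(x,\cdot)\|_2$. Using the lemma again,
$$
\dist(p,J(h))\leq\|r_k\|\lesssim\kappa^n\|r(\cdot,0)\|_2\lesssim\kappa^{2n}M .
$$
Any $q$ at which $M$ is attained has the required property.
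\end{proof}

\bigskip
\section{The results}
\bigskip

Call a change of variables \emph{admissible} if it has the form
$$
x_i\longmapsto x_i+(\text{terms of weighted degree less than }w_i),\qquad i=1,\dots,n.
$$
These changes form a group, and they preserve the leading part of a polynomial. When all the weights equal $1$, they are the translations.

\begin{thm}\label{main}
Let $h\in\cP_d$ be normalized, with an isolated critical point at $0$ and condition number $\kappa$. Let $f-h$ have weighted degree less than $d$. Then there is an admissible change of variables $T$ such that
$$
f\circ T=h+g_1+\dots+g_{d-1}+g_d,\qquad g_j\in\cP_{d-j},
$$
and
$$
\|g_j\|\leq R^{\,j}\,\|h\|\quad(1\leq j\leq d-1),\qquad R=C\,\kappa^{6n+5}\,\delta(f)^{1/d}.
$$
The constant $C$ depends only on the weights.
\end{thm}

\begin{cor}\label{topology}
In Theorem \ref{main}, suppose that $\delta(f)>0$ and replace $f$ by $f\circ T$. There is a constant $C'$, depending only on the weights, such that the following hold for $R'=C'\kappa^{6n+6}\delta(f)^{1/d}$.
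\begin{enumerate}
\item All critical points of $f$ lie in $R'\cdot K$. In particular they satisfy $|x_i|\leq(R')^{w_i}$ for all $i$.
\item If $t$ is within distance $\delta(f)$ of a critical value, then $f^{-1}(t)\cap(R'\cdot K)$ is a deformation retract of $f^{-1}(t)$.
\end{enumerate}
\end{cor}

For an ordinary homogeneous leading part, the answer can be stated on the unit sphere.

\begin{cor}\label{homogeneous}
Let $f$ be a polynomial of degree $d\geq2$ on $\C^n$ whose critical values lie in the closed unit disc. Suppose that its leading part $h$ satisfies $1\leq|\nabla h|\leq\nu$ on the unit sphere. Then, after a translation, $f=h+g_1+\dots+g_d$ with $g_j$ homogeneous of degree $d-j$ and
$$
\max_{|x|=1}|g_j(x)|\leq\big(C_n(d\nu)^{6n+6}\big)^j,\qquad1\leq j\leq d,
$$
and all critical points lie in the ball of radius $C_n(d\nu)^{6n+6}$. The constant $C_n$ depends only on $n$.
\end{cor}

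\bigskip
\section{Proofs of Theorem \ref{main}, Corollary \ref{topology} and Corollary \ref{homogeneous}}
\bigskip

We first collect the Hodge theory that we need. Add two variables $y=x_{n+1}$ and $z=x_{n+2}$, and put
$$
v=(2w_1,\dots,2w_n,1,1),\qquad D=2d.
$$
On $\C^{n+2}$, the action $\lambda\cdot x$ refers to the weights $v$, and $\cS_k$ is the space of polynomials of degree $k$ for these weights. Thus $\cP_k\subset\cS_{2k}$. Let $E=\sum v_ix_i\p_i$ be the Euler field.

We give the orbifold $\PP(v)=(\C^{n+2}\setminus0)/\C^*$ the K\"ahler metric obtained by symplectic reduction from the ellipsoid
$$
S=\Big\{\sum v_i|x_i|^2=|v|\Big\}.
$$
At the image of $x\in S$, this metric is the quotient of the Euclidean metric by the line $\C E(x)$. Note that $S$ encloses the unit polydisc.

If $G\in\cS_D$ has an isolated critical point at $0$, then $X=\{G=0\}\subset\PP(v)$ is a compact K\"ahler orbifold of dimension $n$. The following statement is classical. Harmonic theory on such orbifolds is due to Baily, and Griffiths' computations apply without change in uniformizing charts.

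\begin{thm}[Baily \cite{B}, Griffiths \cite{Gr}, Steenbrink \cite{St}]\label{hodge}
Let $G_\tau\in\cS_D$ be a holomorphic family of polynomials with an isolated critical point at $0$, and let $X_\tau=\{G_\tau=0\}$.
\begin{enumerate}
\item The spaces $H^n(X_\tau,\C)$ form a polarized variation of Hodge structure, of rank at most $\mu(G_\tau)+1\leq D^{n+2}$.
\item The Hodge norm of a Dolbeault class is the least $L^2$ norm of its representatives. It depends on the metric only through the K\"ahler class.
\item The Higgs field $H^{p,q}\to H^{p-1,q+1}$ in the direction $\p_\tau$ is, up to sign, contraction with the Kodaira--Spencer class.
\end{enumerate}
\end{thm}

For $g\in\cS_D$, let $\theta_g$ be the Higgs field of the family $G+\tau g$ at $\tau=0$. It is linear in $g$. We write $|\theta_g|$ for its operator norm in the Hodge metric. The next lemma is the Schwarz lemma of Griffiths and Schmid \cite{GS}. We include the argument because we need the dependence on $D$.

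\begin{lem}\label{schwarz}
If the family in Theorem \ref{hodge} is defined for $|\tau|<1$, then its Higgs field has norm $\lesssim D^{n/2+1}$ for $|\tau|\leq1/2$.
\end{lem}

\begin{proof}
Let $A$ be the Higgs field in the direction $\p_\tau$, and let $\gamma=\tr(AA^*)$. Where $\gamma\neq0$, the curvature formula for Hodge bundles gives
$$
\p_\tau\p_{\bar\tau}\log\gamma\geq\frac{\tr([A,A^*]^2)}{\gamma};
$$
see \cite[\S2]{Si} or \cite{SS}. Let $Z$ act on $H^{p,q}$ as the scalar $(q-p)/2$. Then $[Z,A]=A$, so $\gamma=\tr(Z[A,A^*])$. Therefore
$$
\gamma^2\leq\tr(Z^2)\tr([A,A^*]^2)\leq\tfrac14n^2D^{n+2}\tr([A,A^*]^2).
$$
Hence $\p_\tau\p_{\bar\tau}\log\gamma\geq4\gamma/(n^2D^{n+2})$. By Ahlfors' lemma, $\gamma\leq\frac12n^2D^{n+2}(1-|\tau|^2)^{-2}$.
\end{proof}

In the other direction, residues bound the Higgs field from below.

\begin{prop}\label{higgs}
Let $G\in\cS_D$. Suppose that $\Omega=\{|\nabla G|\leq1/2\}$ lies in the closed unit polydisc, and that $|\nabla^2G|\leq M$ on $\Omega$. Let $a,b\geq0$ be integers with $a+b=n-1$, and let
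$$
g\in\cS_D,\qquad P\in\cS_{(a+1)D-|v|},\qquad Q\in\cS_{(b+1)D-|v|}.
$$
Then
$$
|\Res_G(gPQ)|\lesssim M^{n-1}\,|\theta_g|\,\max_\Omega|P|\,\max_\Omega|Q|.
$$
\end{prop}

\begin{proof}
Since $\Omega$ is bounded, the critical point of $G$ is isolated. We construct Dolbeault classes from $P$ and $Q$, compute their pairing through $\theta_g$, and estimate their norms.

\emph{The classes.} Define a smooth function $\rho>0$ on $\C^{n+2}\setminus0$ by $\rho(x)^{-1}\cdot x\in\p\Omega$, that is,
\begin{equation}\label{rho}
\sum_i\rho^{2v_i-2D}|\p_iG|^2=\tfrac14 .
\end{equation}
Put
$$
V=\sum_iV_i\p_i,\qquad V_i=4\rho^{2v_i-2D}\,\overline{\p_iG}.
$$
Up to a factor, $V$ is a weighted gradient in the sense of Paunescu \cite{P}. Our choice of $\rho$ turns the estimate of \cite[Proposition 2]{A} for such a gradient into the identity \eqref{rho}. We have $V(G)=1$, and $V_i(\lambda\cdot x)=\lambda^{v_i-D}V_i(x)$ for $\lambda\in\C^*$.

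Let $B=\db V$, and let $\iota_B=\sum_i\db V_i\wedge\iota_{\p_i}$. This is an even derivation which commutes with $\iota_E$, $\iota_V$ and $\db$. It also commutes with multiplication by $dG$, because $\iota_B\,dG=\db(V(G))=0$. Finally $\db\iota_V+\iota_V\db=\iota_B$. With $\varpi=dx_1\wedge\dots\wedge dx_{n+2}$, put
$$
\psi_j=\iota_B^{\,j}\,\iota_E\,\iota_V\varpi .
$$
This is a form of type $(n-j,j)$, and $\psi_{n+1}=0$. The commutation rules and Euler's identity give
$$
\db\psi_j=-\iota_B^{\,j+1}\iota_E\varpi,\qquad
dG\wedge\psi_j=\iota_B^{\,j}(D\,G\,\iota_V\varpi-\iota_E\varpi).
$$
Hence
\begin{equation}\label{koszul}
\db\psi_j=dG\wedge\psi_{j+1}-D\,G\,\iota_B^{\,j+1}\iota_V\varpi .
\end{equation}
In particular $\psi_j$ is $\db$-closed on the punctured cone $\widehat X=\{G=0\}\setminus0$. It is killed by $\iota_E$ and $\iota_{\bar E}$, and it has weight $|v|-(j+1)D$ under $\C^*$. Therefore $P\psi_a$, $gP\psi_{a+1}$ and $Q\psi_b$ descend to $\db$-closed forms on $X$.

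Along $\tau=0$, the invariant field $\p_\tau-gV$ is tangent to $\{G+\tau g=0\}$. So $-gB$ represents the Kodaira--Spencer class, and Theorem \ref{hodge} gives
\begin{equation}\label{KS}
\theta_g[P\psi_a]=\pm[gP\psi_{a+1}].
\end{equation}

\emph{The pairing.} We claim that
\begin{equation}\label{pairing}
\Big|\int_XgP\psi_{a+1}\wedge Q\psi_b\Big|=(2\pi)^nD\,|\Res_G(gPQ)|.
\end{equation}
This is the formula of \cite{CG}; we check it for our representatives. If $j+k=n-1$, then $\psi_j\wedge\psi_k$ has holomorphic degree $n+1=\dim\widehat X$ and is killed by $\iota_E$. So it vanishes on $\widehat X$. Since $B$ is tangent to $\widehat X$, we may apply $\iota_B$ and get $\psi_{j+1}\wedge\psi_k=-\psi_j\wedge\psi_{k+1}$. Thus $\psi_{a+1}\wedge\psi_b=\pm\psi_n\wedge\psi_0$ on $\widehat X$.

Put $\varphi=gPQ$. On $\p\Omega$ we have $V=\overline{\nabla G}/|\nabla G|^2$. So the Bochner--Martinelli formula for the residue \cite[Chapter 5]{GH} reads
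$$
(2\pi)^{n+2}|\Res_G(\varphi)|=\Big|\int_{\p\Omega}\varphi\,(\iota_B^{\,n+1}\iota_V\varpi)\wedge\varpi\Big|.
$$
By \eqref{koszul} with $j=n$, the integrand is the differential of $-\varphi\,\psi_n\wedge\varpi/(D\,G)$ where $G\neq0$. Also $\varpi=dG\wedge\iota_V\varpi$, and $\widehat X$ is transverse to $\p\Omega$. Applying Stokes' theorem outside the tube $|G|<\varepsilon$ and letting $\varepsilon\to0$, we see that the right side equals
$$
\frac{2\pi}{D}\Big|\int_{\widehat X\cap\p\Omega}\varphi\,\psi_n\wedge\iota_V\varpi\Big| .
$$
The circle acts on $\widehat X\cap\p\Omega$ with quotient $X$, and acts freely where $(y,z)\neq0$. Integration along its orbits turns the last expression into $(2\pi)^2D^{-1}|\int_X\varphi\,\psi_n\wedge\psi_0|$. This proves \eqref{pairing}.

\emph{The norms.} On $\p\Omega$ we have $\rho=1$, $|V|=2$ and $|E|\lesssim1$. Differentiating \eqref{rho} and using $D-v_i\geq2d_0\gtrsim D$, we get $|\db\rho|\lesssim M/D$ there. Hence $|B|\lesssim M$ and
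$$
|P\psi_a|\lesssim M^a\max_\Omega|P|\qquad\text{on }\p\Omega .
$$
Each point of $S$ is sent to $\p\Omega$ by a map $x\mapsto\lambda\cdot x$ with $0<\lambda\leq1$. This map preserves $P\psi_a$ and does not increase lengths. So the same bound holds on $S$, and therefore on $X$.

The class of $X$ is $D$ times a fixed class of $\PP(v)$, so $\vol X\lesssim D$. Thus the Hodge norm of $[P\psi_a]$ is $\lesssim D^{1/2}M^a\max_\Omega|P|$, and similarly for $[Q\psi_b]$. By \eqref{KS}, the left side of \eqref{pairing} is at most $|\theta_g|$ times the product of these two norms. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

There are four steps.

\smallskip
{\bf Step 1. Normalization.} Write $f=h+g_1+\dots+g_d$ with $g_j\in\cP_{d-j}$. Every element of $J(h)\cap\cP_{d-j}$ has the form $\sum_ia_i\p_ih$ with $a_i\in\cP_{w_i-j}$. The admissible change $x_i\mapsto x_i-a_i$ subtracts this element from $g_j$ and leaves $g_1,\dots,g_{j-1}$ unchanged. Treating $j=1,\dots,d-1$ in turn, we may assume that
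\begin{equation}\label{minimal}
\|g_j\|=\dist(g_j,J(h)),\qquad1\leq j\leq d-1.
\end{equation}
This fixes $T$. We may also assume that $g_d=0$ and that some $g_j$ is not zero. Put
$$
\eta=c_0\,\kappa^{-5n/2-5},
$$
where $0<c_0\leq1$ is a small constant depending only on the weights. It will be fixed in Step 3, and until then the implied constants do not depend on it. We shall prove that
\begin{equation}\label{goal}
\max_j\|g_j\|=\eta\quad\Longrightarrow\quad\delta(f)^{1/d}\gtrsim\kappa^{-6n-5}.
\end{equation}

This implies the theorem. Indeed, choose $\lambda>0$ with $\max_j\lambda^{-j}\|g_j\|=\eta$. The polynomial
\begin{equation}\label{scaling}
f_\lambda(x)=\lambda^{-d}f(\lambda\cdot x)=h+\sum_j\lambda^{-j}g_j
\end{equation}
satisfies \eqref{minimal}, and $\delta(f_\lambda)=\lambda^{-d}\delta(f)$. So \eqref{goal} gives $\lambda\leq R$ for a suitable $C$. By Lemma \ref{markov}, $\eta\leq\|h\|$ if $c_0$ is small. Then $\|g_j\|\leq\lambda^j\eta\leq R^j\|h\|$.

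From now on we assume that $\max_j\|g_j\|=\eta$.

\smallskip
{\bf Step 2. An auxiliary hypersurface.} Consider the elements of $\cS_D$
$$
u=\sum_{j=1}^{d-1}z^{2j}g_j(x),\qquad
G_\zeta=h(x)+\zeta u+\frac{y^D-z^D}{D}\quad(\zeta\in\C),
$$
and the set $L=K\times\{|y|\leq1\}\times\{|z|\leq1\}$. Since $d\leq\kappa$, Lemma \ref{markov} gives
\begin{equation}\label{usmall}
|\nabla u|\lesssim\kappa^2\eta,\qquad|\nabla^2u|\lesssim\kappa^3\eta\qquad\text{on }L.
\end{equation}
On $\p L$ we have $|\nabla G_0|\geq1$. Hence there is $c_1>0$, depending only on the weights, such that
\begin{equation}\label{boundary}
|\nabla G_\zeta|\geq\tfrac34\ \text{ on }\p L\qquad\text{for }|\zeta|\leq\zeta_0=\frac{c_1}{\kappa^2\eta}.
\end{equation}
The function $|\nabla G_\zeta(\lambda\cdot x)|$ is non-decreasing in $\lambda>0$. So for these $\zeta$ the set $\{|\nabla G_\zeta|\leq1/2\}$ lies in $L$, and the critical point of $G_\zeta$ is isolated. We take $c_0$ so small that $\zeta_0\geq2$, and put $G=G_1$. By \eqref{usmall}, Proposition \ref{higgs} applies to $G$ with $M\lesssim\kappa$.

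\smallskip
{\bf Step 3. A lower bound for the Higgs field.} Choose $k$ with $\|g_k\|=\eta$. By \eqref{minimal} and Proposition \ref{duality}, there is $q\in\cP_{\sigma-d+k}$ with
$$
\|q\|=1,\qquad|\Res_h(g_kq)|\gtrsim\kappa^{-2n}\eta .
$$
Let $\ell\in\{0,\dots,D-1\}$ be such that $D$ divides $\ell+|v|$. Both $D$ and $|v|$ are even, so $\ell\leq D-2$. Also $2k\leq D-2$. These two inequalities are the reason for doubling the weights. Put
$$
P=y^\ell,\qquad Q=q(x)\,y^{D-2-\ell}\,z^{D-2-2k}.
$$
The degree of $PQ$ is $2\sigma+D-4=(n+1)D-2|v|$. So $\deg P+|v|$ and $\deg Q+|v|$ are positive multiples of $D$ with sum $(n+1)D$, as Proposition \ref{higgs} requires. Moreover $|P|\leq1$ and $|Q|\leq1$ on $L$.

Consider the holomorphic function
$$
\chi(\zeta)=\Res_{G_\zeta}\big((z\,\p_zu)\,PQ\big),\qquad|\zeta|<\zeta_0 .
$$
For $\zeta=0$ the variables $x$, $y$, $z$ separate, and only the coefficient of $y^{D-2}z^{D-2}$ contributes. Thus
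$$
|\chi(0)|=2k\,|\Res_h(g_kq)|\gtrsim\kappa^{-2n}\eta .
$$
By \eqref{resupper}, \eqref{usmall} and $\mu(G_\zeta)\leq D^{n+2}$, we have $|\chi|\lesssim\kappa^{n/2+3}\eta$ on the whole disc. The classical Schwarz lemma gives
$$
|\chi(1)-\chi(0)|\lesssim\frac{\kappa^{n/2+3}\eta}{\zeta_0}\lesssim\kappa^{n/2+5}\eta^2=c_0\,\kappa^{-2n}\eta .
$$
We now fix $c_0$ so small that this forces $|\chi(1)|\geq|\chi(0)|/2$.

Since $z\,\p_zu-z^D=z\,\p_zG$ lies in $J(G)$, we have $\chi(1)=\Res_G(z^DPQ)$. Proposition \ref{higgs} yields
\begin{equation}\label{fast}
|\theta_{z^D}|\gtrsim\kappa^{1-n}\,\kappa^{-2n}\eta\gtrsim\kappa^{-11n/2-4}.
\end{equation}

\smallskip
{\bf Step 4. An upper bound for the Higgs field.} For $t\in\C$ put
$$
F_t=h+u-t\,z^D+\frac{y^D}{D},
$$
so that $G=F_{1/D}$. A critical point of $F_t$ has $y=0$. If it also has $z=0$, then $\nabla h(x)=0$ and it is the origin. Otherwise we may scale it to $z=1$, where $F_t=f(x)-t$. By Euler's identity, $F_t$ therefore has a critical point other than $0$ if and only if $t$ is a critical value of $f$.

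If $|t-1/D|\leq1/(2D)$, then $|\nabla F_t-\nabla G|\leq1/2$ on $L$. By \eqref{boundary}, $\nabla F_t$ then has no zero on $\p L$, and so none outside the origin. Fix a critical value $c$ of $f$; there is one because $\nabla f$ is proper. We have shown that
\begin{equation}\label{far}
|c-1/D|>\frac1{4d}.
\end{equation}

Let $\delta'>\delta(f)$, and consider the family
$$
\Gamma_\tau=h+\sum_{j=1}^{d-1}\tau^jz^{2j}g_j-(\delta'+c\,\tau^d)\,z^D+\frac{y^D}{D},\qquad|\tau|<1 .
$$
The critical point of $\Gamma_0$ is isolated. For $\tau\neq0$, the substitution $z\mapsto\tau^{-1/2}z$ turns $\Gamma_\tau$ into $F_{t(\tau)}$, where
$$
t(\tau)=c+\delta'\tau^{-d}.
$$
As $|t(\tau)-c|>\delta(f)$, this is not a critical value of $f$. So Lemma \ref{schwarz} applies to $\Gamma_\tau$.

Choose $\tau_0\in\C^*$ with $t(\tau_0)=1/D$. By \eqref{far},
$$
|\tau_0|\leq(4d\,\delta')^{1/d}\leq3(\delta')^{1/d},\qquad
|t'(\tau_0)|=\frac{d\,|c-1/D|}{|\tau_0|}\geq\frac1{4|\tau_0|}.
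$$
If $|\tau_0|\geq1/2$, then $(\delta')^{1/d}\geq1/6$. Suppose that $|\tau_0|<1/2$. Near $\tau_0$, the substitution above identifies the families defined by $\Gamma_\tau$ and $F_{t(\tau)}$, and it preserves the K\"ahler class. So the Higgs field of $\Gamma_\tau$ at $\tau_0$ has norm $|t'(\tau_0)|\,|\theta_{z^D}|$. Lemma \ref{schwarz} gives
$$
|\theta_{z^D}|\lesssim\kappa^{n/2+1}|\tau_0|\lesssim\kappa^{n/2+1}(\delta')^{1/d}.
$$
Comparing with \eqref{fast}, we obtain $(\delta')^{1/d}\gtrsim\kappa^{-6n-5}$ in both cases. Letting $\delta'$ decrease to $\delta(f)$ proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{topology}}

We may assume that $g_d=0$ and that $C\geq1$ in Theorem \ref{main}. Let $R'=C_1\kappa R$, where $C_1\geq1$ is large. For $\lambda\geq R'$ put $\varepsilon=R/\lambda\leq1/(C_1\kappa)$, and let $f_\lambda$ be as in \eqref{scaling}. Let $E$ now denote the Euler field $\sum w_ix_i\p_i$ of $\C^n$. Theorem \ref{main} and Lemma \ref{markov} give
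\begin{equation}\label{close}
\|\nabla f_\lambda-\nabla h\|\lesssim\kappa\varepsilon,\qquad
\|Ef_\lambda-d\cdot f_\lambda\|\leq\sum_jj\,\varepsilon^j\|h\|\lesssim\varepsilon .
\end{equation}
If $C_1$ is large, then $|\nabla f_\lambda|\geq1/2$ on $\p K$. So $f$ has no critical point on $\lambda\cdot\p K$ for any $\lambda\geq R'$. This proves (1).

At a critical point we have $Ef_\lambda=0$. So by (1) and \eqref{close}, every critical value $c$ of $f$ satisfies
\begin{equation}\label{values}
|c|\,\lambda^{-d}\lesssim\varepsilon .
\end{equation}
Also $\delta(f)\lambda^{-d}\leq\varepsilon^d$. Hence $|t|\lambda^{-d}\lesssim\varepsilon$ for $t$ as in (2). At a point of $\p K$ where $f_\lambda=t\lambda^{-d}$, consider the vector
$$
E-(Ef_\lambda)\,\frac{\overline{\nabla f_\lambda}}{|\nabla f_\lambda|^2}.
$$
It is tangent to the fibre of $f_\lambda$. The derivative of $|\nabla h|^2$ along the first term is $\gtrsim d_0\gtrsim d$. Along the second term its modulus is $\lesssim\kappa d\varepsilon\leq d/C_1$. So if $C_1$ is large, $f^{-1}(t)$ is transverse to $\lambda\cdot\p K$ for every $\lambda\geq R'$. Thus $\lambda$ is a proper function without critical points on the part of the fibre where $\lambda\geq R'$. Its gradient flow gives the retraction in (2). \qed

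\subsection{Proof of Corollary \ref{homogeneous}}

The set $K$ lies in the unit ball and contains the ball of radius $\nu^{-1/(d-1)}$. So $h$ is normalized, and $\|h\|\leq1$ by Euler's identity. On the ball of radius $1+1/d$ we have $|\nabla h|\leq e\nu$, and Cauchy's estimates give $\kappa\lesssim d\nu$. Since $\delta(f)\leq2$, we get $R\lesssim(d\nu)^{6n+5}$ and $R'\lesssim(d\nu)^{6n+6}$.

If $\delta(f)=0$, then $f=h+g_d$ after a translation, with $|g_d|\leq1$. Otherwise Corollary \ref{topology} bounds the critical points, and Theorem \ref{main} gives
$$
\max_{|x|=1}|g_j|\leq\nu\|g_j\|\leq(\nu R)^j,\qquad1\leq j\leq d-1.
$$
Finally, \eqref{values} applied to $f-g_d$ with $\lambda=R'$ gives $|g_d|\lesssim1+(R')^d$. \qed

\begin{rem}
The exponent $1/d$ in Theorem \ref{main} is forced by the scaling \eqref{scaling}. We do not know the best exponent of $\kappa$, but it is at least $1/2$. To see this, let $d\geq3$, let $T_d$ be the Chebyshev polynomial, and take
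$$
f=\frac2d\sum_{i=1}^nT_d(x_i/2)=\frac1d\sum_{i=1}^nx_i^d-\sum_{i=1}^nx_i^{d-2}+\cdots .
$$
The leading part is normalized, with $\kappa\leq\sqrt n\,d$ and $\|h\|\leq n/d$, and $\delta(f)\leq4n/d$. After translation by $a\in\C^n$,
$$
g_1=\sum_ia_ix_i^{d-1},\qquad g_2=\sum_i\Big(\frac{d-1}2a_i^2-1\Big)x_i^{d-2}.
$$
Suppose that $\|g_j\|\leq R^j\|h\|$ for $j=1,2$. Evaluating at the point $(1,0,\dots,0)$ of $K$, we get $|a_1|\leq nR/d$, and then $1\leq(n+n^2/2)R^2/d$. Hence $R\gtrsim\kappa^{1/2}\delta(f)^{1/d}$, whatever translation is chosen.
\end{rem}

\bigskip
\section{The complement of the discriminant}
\bigskip

So far the leading part has been fixed. Our estimates also control how fast it can vary without acquiring a non-isolated singularity. Let $\mathcal U\subset\cP_d$ be the open set of polynomials with an isolated critical point at $0$. When all weights equal $1$, it is the space of equations of smooth hypersurfaces of degree $d$ in $\PP^{n-1}$.

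\begin{defn}
For $h\in\mathcal U$ and $g\in\cP_d$, the \emph{Kobayashi--Royden length} $k_{\mathcal U}(h;g)$ is the infimum of $1/r$ over all holomorphic families $h_\tau\in\mathcal U$, $|\tau|<r$, with $h_\tau=h+\tau g+O(\tau^2)$.
\end{defn}

\begin{thm}\label{kobayashi}
Let $h\in\mathcal U$ be normalized, with condition number $\kappa$. For every $g\in\cP_d$,
$$
\kappa^{-7n/2}\dist(g,J(h))\;\lesssim\;k_{\mathcal U}(h;g)\;\lesssim\;\kappa\,\dist(g,J(h)).
$$
\end{thm}

\begin{proof}
For the lower bound we may assume that $g\notin J(h)$. Let $h_\tau$, $|\tau|<r$, be a family as in the definition. Lemma \ref{schwarz}, applied to $h_{r\tau}+(y^D-z^D)/D$, gives $r|\theta_g|\lesssim\kappa^{n/2+1}$ at the point $G=h+(y^D-z^D)/D$.

Let $q$ be given by Proposition \ref{duality} for $p=g$. With $\ell$ as in Step 3, put $P=y^\ell$ and $Q=q\,y^{D-2-\ell}z^{D-2}$. Then $|\Res_G(gPQ)|=|\Res_h(gq)|$, and Proposition \ref{higgs} gives
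$$
\kappa^{-2n}\dist(g,J(h))\lesssim\kappa^{n-1}|\theta_g|\lesssim\kappa^{3n/2}/r .
$$

For the upper bound, write $g=g'+\xi h$, where $\|g'\|=\dist(g,J(h))$ and $\xi=\sum a_i\p_i$ with $a_i\in\cP_{w_i}$. The field $\xi$ preserves each finite-dimensional space $\cP_k$, so it generates a one-parameter group of graded automorphisms of $\C^n$. The family $(h+\tau g')\circ\exp(\tau\xi)$ has derivative $g$ at $0$. It lies in $\mathcal U$ as long as $|\tau|\,\|\nabla g'\|<1$, because $\nabla(h+\tau g')$ then has no zero on $\p K$. Hence $k_{\mathcal U}(h;g)\leq\|\nabla g'\|\lesssim\kappa\|g'\|$ by Lemma \ref{markov}.
\end{proof}

\begin{example}
Let $h=(x_1^d+\dots+x_n^d)/d$, and let $g$ be a monomial of degree $d$ whose exponents are all at most $d-2$. The monomial $g$ occurs in no element of $J(h)$, and $K$ contains the polydisc of radius $n^{-1/(2d-2)}$. Cauchy's inequality therefore gives $\dist(g,J(h))\geq1/n$. By Theorem \ref{kobayashi}, a holomorphic family $h+\tau g+O(\tau^2)$ of equations of smooth hypersurfaces can exist only on a disc of radius $\lesssim d^{7n/2}$, whatever its terms of higher order in $\tau$.
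\end{example}

\bigskip
\end{document}
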